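\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\tilde{\mathcal{O}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\per}{\mathsf{per}}
\newcommand{\Rep}{\textsc{ReportPalindromes}}
\newcommand{\Cnt}{\textsc{CountPalindromes}}
\def\dd{\mathinner{.\,.}}

\begin{document}
\title{Counting Distinct Palindromes in a Tree in Output-Sensitive Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
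\maketitle

\begin{abstract}
We study the palindromes spelled by the simple paths of an undirected edge-labelled tree. A tree with $n$ edges can have $\Theta(n^{3/2})$ distinct palindromes. Gawrychowski, Kociumaka, Rytter and Wale\'n [Electron.\ J.\ Combin.\ 2023] showed how to report them in $\Ot(n^{3/2})$ time,\footnote{Throughout, $\Ot(\cdot)$ hides factors polylogarithmic in $n$.} leaving open whether there is an output-sensitive algorithm. We give a deterministic algorithm that runs in $\Ot(nP^{1/3})$ time, where $P$ is the number of distinct palindromes. We show that this bound is tight for combinatorial algorithms under the Boolean matrix multiplication conjecture. It is tight for reporting whenever $P=n^\gamma$ with $0<\gamma<3/2$, and already for counting when $\gamma\le 1$. In contrast, we show that $P$ can be approximated within a factor of $1\pm\epsilon$ by a randomized algorithm in $\Ot(n/\epsilon^2)$ time.
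\end{abstract}

\section{Introduction}

A string of length $n$ has at most $n$ distinct non-empty palindromic factors~\cite{DJP}, and they can be counted in linear time~\cite{GPR}. Brlek, Lafreni\`ere and Proven\c{c}al~\cite{BLP} studied palindromes in undirected trees with letters on the edges, where the role of factors is played by the labels of simple paths. They constructed trees with $n$ edges and $\Omega(n^{3/2})$ distinct palindromes. Gawrychowski, Kociumaka, Rytter and Wale\'n~\cite{GKRW} proved a matching upper bound and gave an $\Ot(n^{3/2})$-time algorithm for the following problem.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\Rep\\
\textbf{Input:} An undirected tree $\T$ with $n$ edges, each labelled with a letter.\\
\textbf{Output:} For every distinct non-empty palindrome spelled by a simple path of $\T$, the endpoints of one such path.
\end{minipage}}
\medskip

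\noindent We denote the number of these palindromes by $P$. The \Cnt{} problem asks only for the value of $P$.

\begin{example}
Take a path on nodes $0,1,2,3$ whose edges are labelled $\mathtt{a}$, and attach a leaf to each of the nodes $0,1,3$ by an edge labelled $\mathtt{b}$. This tree has $n=6$ edges and $P=7$ palindromes:
\[\mathtt{a},\ \mathtt{aa},\ \mathtt{aaa},\ \mathtt{b},\ \mathtt{bab},\ \mathtt{baab},\ \mathtt{baaab}.\]
The last three correspond to the three distances between the attachment points.
\end{example}

The algorithm of~\cite{GKRW} is nearly optimal when $P$ is close to $n^{3/2}$. That work left open whether an output-sensitive algorithm can do better on trees with fewer palindromes. To the best of our knowledge, no faster algorithm was known for counting either. There was some reason to hope for $\Ot(n+P)$ time for reporting and $\Ot(n)$ time for counting: a tree can have $\Theta(n^{4/3})$ distinct \emph{squares}~\cite{SqMax}, and yet they can be counted in $\Oh(n\log^2 n)$ time~\cite{SqCount}.

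\subparagraph{Our results and an outline.}
Table~\ref{tab} lists our results. After Sections~\ref{sec:prel} and~\ref{sec:tools}, which collect definitions and tools, we show in Section~\ref{sec:repr} how to describe all palindromes of a tree by sumsets whose summands have total size $\Ot(n)$. Both of our algorithms work on this description. The exact one is polynomially faster than that of~\cite{GKRW} whenever $P\le n^{3/2-\Omega(1)}$, and it is never slower by more than a polylogarithmic factor.

\begin{table}[h]
\centering
\begin{tabular}{c|c|c|c}
\textbf{Problem} & \textbf{Time} & \textbf{Variant} & \textbf{Section}\\\hline
reporting, counting & $\Ot(n^{3/2})$ & exact & \cite{GKRW}\\\hline
reporting, counting & $\Ot(nP^{1/3})$ & exact, deterministic & \ref{sec:exact}\\\hline
counting & $\Ot(n/\epsilon^2)$ & $(1\pm\epsilon)$-approximate, randomized & \ref{sec:approx}\\\hline
reporting & $n^{1+\gamma/3-o(1)}$ & lower bound for $P=\Oh(n^\gamma)$, $0<\gamma<\frac32$ & \ref{sec:lower}\\\hline
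counting & $n^{1+\gamma/3-o(1)}$ & lower bound for $P=\Oh(n^\gamma)$, $0<\gamma\le 1$ & \ref{sec:lower}
\end{tabular}
\caption{Bounds for distinct palindromes in a tree. The lower bounds are conditional.}\label{tab}
\end{table}

The lower bounds assume the \emph{Boolean matrix multiplication (BMM) conjecture}: no combinatorial algorithm multiplies two $N\times N$ Boolean matrices in $\Oh(N^{3-\delta})$ time for a constant $\delta>0$. As usual, ``combinatorial'' is an informal term that excludes fast matrix multiplication. Our exact algorithm uses fast convolution, but no fast matrix multiplication. We do not rule out an improvement based on the latter.

The reduction to paths through a centroid, the grouping of these paths along periodic spines, and the use of convolution on a spine all come from~\cite{GKRW}. Handling a few boundary occurrences in each periodic fragment explicitly, and the rest arithmetically, is also how Charalampopoulos et al.~\cite{IDM} count distinct squares in fragments of a string. We prove the version of the decomposition that we need. The new point of the exact algorithm is that the work on each spine can be charged to pairwise distinct palindromes, although different spines may produce the same palindrome many times. The lower bound shows that the cost of these repetitions is inherent.

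\section{Preliminaries}\label{sec:prel}

We work in the word RAM model and assume that two letters can be compared in constant time. The reverse of a string $x$ is denoted by $x^R$, and $x$ is a \emph{palindrome} if $x=x^R$. We write $x^\infty$ for the infinite string $xxx\cdots$. All paths are simple, and $\val(u,v)$ is the label of the path from $u$ to $v$. For sets of integers, $A+B=\{a+b: a\in A,\ b\in B\}$ is their \emph{sumset}.

A string $x$ has \emph{period} $d\ge1$ if any two of its letters at distance $d$ are equal; $\per(x)$ is the least such $d$. A non-empty string is \emph{primitive} if it is not a power of a shorter string. The prefix of $x$ of length $\per(x)$ is primitive, and rotations and reverses of primitive strings are primitive. If $z$ is primitive, then any two occurrences in $z^\infty$ of the same string of length $|z|$ are at a distance divisible by $|z|$. By the periodicity lemma~\cite{FW}, a string of length at least $d+d'$ with periods $d$ and $d'$ has period $\gcd(d,d')$.

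\begin{fact}[Crochemore and Rytter~\cite{CR}]\label{fact:squares}
A string of length at most $n$ has $\Oh(\log n)$ prefixes of the form $z^2$ with $z$ primitive.
\end{fact}

A string with period $d$ is determined by its length and its first $d$ letters, and its reverse also has period $d$. This gives the following test.

\begin{observation}\label{obs:pal}
A string with period $d$ and length at least $d$ is a palindrome if and only if its first $d$ letters form the reverse of its last $d$ letters.
\end{observation}

A prefix of a palindrome $Q$ is a palindrome exactly when it is also a suffix of $Q$. Hence, if $Q$ is non-empty, its longest proper palindromic prefix has length $|Q|-\per(Q)$.

We call a palindromic prefix $Q$ of a string $y$ a \emph{boundary prefix} if $Q$ is empty, or if $Q$ is one of the two longest palindromic prefixes of $y$ whose smallest period is $\per(Q)$.

\begin{lemma}\label{lem:boundary}
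A string $y$ of length at most $n$ has $\Oh(\log n)$ boundary prefixes. If $Q$ is any other palindromic prefix of $y$ and $z=Q[1\dd\per(Q)]$, then $Qz^Rz^R$ is a prefix of $y$ and has period $|z|$.
\end{lemma}
\begin{proof}
By Fact~\ref{fact:squares}, the palindromic prefixes $Q$ with $|Q|\ge2\per(Q)$ have $\Oh(\log n)$ different smallest periods. Each of the remaining non-empty ones is more than twice as long as the next shorter palindromic prefix, so there are $\Oh(\log n)$ of them. This proves the first claim.

If $Q$ is not a boundary prefix, then $y$ has two longer palindromic prefixes with smallest period $d=|z|$. All three are prefixes of $z^\infty$ that end with $z^R$, so their lengths are congruent modulo $d$. The longest one therefore extends $Q$ by at least $2d$ letters. It has period $d$ and $Q$ ends with $z^R$, so the first $2d$ of these letters are $z^Rz^R$.
\end{proof}

\section{Algorithmic Tools}\label{sec:tools}

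\subsection{Paths in Trees}

The next two lemmas are standard.

\begin{lemma}\label{lem:paths}
After $\Ot(n)$-time deterministic preprocessing of $\T$, each of the following takes $\Ot(1)$ time: finding the length or the $i$th node of a path, finding the longest common prefix of two path labels, and comparing two path labels lexicographically.
\end{lemma}
\begin{proof}
We root the tree and store the depth and the $2^j$th ancestors of every node. This supports the first type of query. By the doubling method of Karp, Miller and Rosenberg~\cite{KMR}, for each $j$ we name all upward and downward paths with $2^j$ edges so that names agree exactly when labels do.

To test two paths of the same length for equal labels, we cut both at the offsets where either one turns. This leaves at most three pairs of monotone paths. Each pair is compared using the names of a prefix and a suffix that together cover the path. The longest common prefix is found by binary search, and the letters following it give the order.
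\end{proof}

Factors and reverses of path labels are path labels. In particular, the longest prefix with period $d$ of a path label $y$ can be found in $\Ot(1)$ time by comparing $y$ with $y[d+1\dd|y|]$.

A \emph{split} is a triple $(r,\T_1,\T_2)$, where $\T_1$ and $\T_2$ are subtrees of $\T$ whose only common node is $r$. Its \emph{size} is the number of edges in $\T_1$ and $\T_2$ together.

\begin{lemma}\label{lem:splits}
In $\Oh(n\log n)$ time one can compute a family of splits of total size $\Oh(n\log n)$ with the following property. For every path with at least two edges, some split $(r,\T_1,\T_2)$ has one endpoint of the path in $\T_1$ and the other one, at least as far from $r$, in $\T_2$.
\end{lemma}
\begin{proof}
Given a tree with $m\ge2$ edges, we group the branches at a centroid $r$ into two subtrees $\T_1,\T_2$ with at most $2m/3$ edges each. We output both $(r,\T_1,\T_2)$ and $(r,\T_2,\T_1)$, and recurse on the two subtrees. For a given path, consider the step that first separates two of its edges. One of the two splits output at this step is as required.
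\end{proof}

\subsection{Sumsets with Witnesses}

\begin{theorem}[Bringmann, Fischer and Nakos~\cite{BFN}]\label{thm:conv}
Consider two non-zero vectors of length $\Oh(n)$ with non-negative integer entries bounded by $n^{\Oh(1)}$, given as lists of non-zero entries. Their convolution can be computed deterministically in $\Ot(k)$ time, where $k$ is its number of non-zero entries.
\end{theorem}

To report paths, we need to know where each sum comes from. We adapt the method of Alon and Naor~\cite{AN} for finding witnesses deterministically.

\begin{lemma}\label{lem:witness}
Given non-empty sets $A,B\subseteq[0\dd n]$, one can deterministically compute, in $\Ot(|A+B|)$ time, the set $A+B$ together with a pair $(a,b)\in A\times B$ satisfying $a+b=c$ for each $c\in A+B$.
\end{lemma}
\begin{proof}
For $A'\subseteq A$, let $m_c(A')=|\{a\in A': c-a\in B\}|$. By Theorem~\ref{thm:conv}, these numbers can be computed for all $c$ in $\Ot(|A+B|)$ time. A second convolution, in which each $a\in A'$ has weight $a+1$, reveals a witness for every $c$ with $m_c(A')=1$. It remains to choose suitable sets $A'$.

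Let $J=\lceil\log_2(n+1)\rceil+4$. We encode the elements of $[0\dd n]$ by binary codewords of length $\Oh(J^4)$, any two of which agree in at most a $\frac12(1+\frac1J)$ fraction of the coordinates. A Reed--Solomon code of degree less than $J$ over the smallest binary field with at least $J^2$ elements, concatenated with the Hadamard code, has this property. For a uniformly random coordinate and bit, let $H$ be the set of elements whose codewords have this bit at this coordinate. Then $\Pr[a\in H]=\frac12$ for each $a$, and $\Pr[a,a'\in H]\le\rho:=\frac14(1+\frac1J)$ for $a\ne a'$.

We proceed in rounds. Among the sums that still lack a witness, let $C$ consist of those with $2^i\le m_c(A)<2^{i+1}$, where $i$ is chosen to maximize $|C|$. Define
\[\Psi_j(A')=\sum_{c\in C}\Big(2^{-j}m_c(A')-\rho^j\, m_c(A')\,(m_c(A')-1)\Big).\]
The two properties of $H$ give $\mathbb{E}[\Psi_{j-1}(A'\cap H)]\ge\Psi_j(A')$. We start with $A'=A$ and $j=i+4\le J$. While $j>0$, we try all $\Oh(J^4)$ choices of $H$, replace $A'$ with the set $A'\cap H$ that maximizes $\Psi_{j-1}$, and decrement $j$. The value $\Psi_j(A')$ never decreases.

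Initially, $\mu=2^{-j}m_c(A)$ lies in $[\frac1{16},\frac18)$ for each $c\in C$, so the term of $c$ is at least $\mu-e\mu^2\ge\frac1{32}$. At the end, this term equals $m_c(A')(2-m_c(A'))$, which is $1$ if $m_c(A')=1$ and at most $0$ otherwise. The round thus finds witnesses for at least $|C|/32$ sums, an $\Omega(1/\log n)$ fraction of those remaining. Hence $\Oh(\log^2n)$ rounds suffice.
\end{proof}

\section{Describing Palindromes by Sumsets}\label{sec:repr}

\subsection{Shapes, Packages and Bundles}

A \emph{shape} is a pair $(t,w)$ of strings such that $t$ is primitive and either $w$ is empty or $w[1]\ne t[1]$. Its \emph{level} is $|t|$. For an integer $c\ge4|t|$, we define
\[X(t,w,c)=w^R\,C\,w,\qquad\text{where $C$ is the suffix of $t^c$ of length $c$.}\]
Informally, $C$ is a periodic middle part, and $w$ begins where its period breaks.

\begin{lemma}\label{lem:unique}
A string $X$ of length at most $n$ has at most one representation $X=X(t,w,c)$ of each level. It has representations of at most $\log_3 n$ different levels.
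\end{lemma}
\begin{proof}
Consider a representation of level $d$. Among the factors of $X$ that have the same center as $X$, the middle part $C$ is the longest one with period $d$. Indeed, any longer one contains $t\,w[1]$, which does not have period $d$. Thus $X$ and $d$ determine $C$, and so also $t$, $w$ and $c$.

Now let $C$ and $C'$ be the middle parts for levels $d<d'$. The shorter of them is a factor of the other, so it has both periods. If its length were at least $d+d'$, it would have period $\gcd(d,d')$. This is impossible, because the factors of $C'$ of length $d'$ are primitive. As $|C'|\ge4d'$, we get $4d\le|C|<d+d'$, that is, $d'>3d$. All levels lie between $1$ and $n/4$, and the bound follows.
\end{proof}

A \emph{package} consists of a shape $(t,w)$, non-empty sets $A,B\subseteq[2|t|\dd n]$, and nodes $u_a$ for $a\in A$ and $v_b$ for $b\in B$, such that for all $a\in A$ and $b\in B$,
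\[\val(u_a,v_b)=X(t,w,a+b)\quad\text{and this string is a palindrome.}\]
We say that the package \emph{generates} these palindromes. Its \emph{size} is $|A|+|B|$.

A \emph{bundle of weight $W$} is a set of packages such that:
\begin{enumerate}
\item their shapes are pairwise different and have the same level;
\item their total size is at most $W$;
\item each of them satisfies $|A+B|\le W$.
\end{enumerate}

\subsection{Construction}

\begin{lemma}\label{lem:repr}
In $\Ot(n)$ deterministic time one can compute $\Oh(n\log^2n)$ palindromic paths, called \emph{explicit paths}, and bundles of total weight $\Oh(n\log^2n)$, such that every non-empty palindrome of $\T$ is the label of an explicit path or is generated by a package in one of the bundles.
\end{lemma}
\begin{proof}
Every single edge becomes an explicit path. We then process each split $(r,\T_1,\T_2)$ of Lemma~\ref{lem:splits}. For a split of size $m$, we will spend $\Ot(m)$ time and produce $\Oh(m\log n)$ explicit paths and bundles of total weight $\Oh(m\log n)$. Let
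\[\cL=\{\val(r,u):u\in\T_1\},\qquad \cR=\{\val(r,v):v\in\T_2\}.\]
Both sets are closed under taking prefixes. Using Lemma~\ref{lem:paths}, we store them as sorted lists, with one node for each string. For $x\in\cL$ and $y\in\cR$, the path from the node of $x$ to the node of $y$ has label $x^Ry$.

\subparagraph{Explicit paths.}
We compute the boundary prefixes of all $y\in\cR$, with their smallest periods, by traversing $\T_2$ from $r$. Each node inherits the list of its parent. If its string $y$ is a palindrome, then $\per(y)$ is $|y|$ minus the largest length on this list. In that case we add $y$ to the list and discard the third longest prefix with this period, if there is one.

For each non-empty $y\in\cR$ and each boundary prefix $Q$ of $y$, we write $y=Qx$ and search for $x$ in $\cL$. If it is present, the corresponding path spells the palindrome $x^RQx$, and we make it explicit. By Lemma~\ref{lem:boundary}, there are $\Oh(m\log n)$ searches.

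\subparagraph{Bundles.}
A \emph{spine} is a string $z=Q[1\dd\per(Q)]$, where $Q\in\cR$ is a non-empty palindrome. There are at most $m$ spines, and we remove duplicates by sorting. For a spine $z$, let $\cL_z$ consist of the strings in $\cL$ with prefix $z^Rz^R$, and let $\cR_z$ consist of the strings in $\cR$ with prefix $zz$. These sets are intervals of the sorted lists, so binary search finds them. Put $W_z=|\cL_z|+|\cR_z|$. Spines are primitive, so Fact~\ref{fact:squares} gives $\sum_z W_z=\Oh(m\log n)$.

Fix a spine $z$ and let $d=|z|$. We write each string $s$ of $\cL_z$ or $\cR_z$ as $s=s'w$, where $s'$ is its longest prefix with period $d$, and we let $t$ be the suffix of $s'$ of length $d$. Then $(t,w)$ is a shape, which we call the shape of $s$: the string $t$ is a rotation of $z$ or $z^R$, and $w$ does not start with $t[1]$ because $s'$ is maximal. We sort the strings by shape. For each shape that occurs in both $\cL_z$ and $\cR_z$, we form the sets
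\[A=\{|x'|: x\in\cL_z\text{ has this shape}\},\qquad B=\{|y'|: y\in\cR_z\text{ has this shape}\},\]
and attach to their elements the nodes of the corresponding strings.

This is a package. Indeed, let $x=x'w$ and $y=y'w$ have the same shape $(t,w)$. The string $x'$ is a prefix of $(z^R)^\infty$ and $y'$ is a prefix of $z^\infty$, so $C=(x')^Ry'$ has period $d$. It starts with $t^R$ and ends with $t$, so it is a palindrome by Observation~\ref{obs:pal}. Hence $x^Ry=w^RCw=X(t,w,|x'|+|y'|)$ is a palindrome too.

The packages of $z$ form a bundle of weight $W_z$. The first two conditions hold by construction. For the third, note that all prefixes of $x'$ of length at least $2d$ belong to $\cL_z$, so $2d\le|x'|<2d+|\cL_z|$. Likewise $2d\le|y'|<2d+|\cR_z|$, and so $|A+B|\le W_z$.

\subparagraph{No palindrome is missed.}
Consider a palindrome of $\T$ of length at least $2$. By Lemma~\ref{lem:splits}, for some split it equals $x^Ry$ with $x\in\cL$, $y\in\cR$ and $|x|\le|y|$. It ends with $x$, so $y=Qx$ for a palindrome $Q$. If $Q$ is a boundary prefix of $y$, then an explicit path spells $x^Ry$.

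Otherwise, let $z=Q[1\dd d]$, where $d=\per(Q)$. This is a spine, since $Q\in\cR$. By Lemma~\ref{lem:boundary}, $Qz^Rz^R$ is a prefix of $y$ with period $d$, so $x\in\cL_z$ and $y\in\cR_z$. Moreover, for $j\ge 2d$, the string $Q\,x[1\dd j]$ has period $d$ if and only if $x[1\dd j]$ does. Thus $y'=Qx'$, the strings $x$ and $y$ have the same shape, and the package of this shape generates $x^Ry$.
\end{proof}

\section{Reporting in Output-Sensitive Time}\label{sec:exact}

We bound the sumsets of a bundle in two ways: by the number of palindromes in the tree, and by the weight of the bundle.

\begin{lemma}\label{lem:bundle}
The packages of a bundle of weight $W$ satisfy $\sum|A+B|\le WP^{1/3}$.
\end{lemma}
\begin{proof}
The packages have different shapes of the same level. By Lemma~\ref{lem:unique}, the palindromes $X(t,w,c)$, over all packages of the bundle and all $c\in A+B$, are pairwise distinct. All of them occur in $\T$, so the sum is at most $P$. On the other hand, each package satisfies
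\[|A+B|\le\min(|A||B|,W)\le\sqrt{W|A||B|}\le\sqrt W\,(|A|+|B|),\]
so the sum is at most $W^{3/2}$. Finally, $\min(P,W^{3/2})\le P^{1/3}(W^{3/2})^{2/3}=WP^{1/3}$.
\end{proof}

\begin{theorem}\label{thm:exact}
\Rep{} and \Cnt{} can be solved deterministically in $\Ot(nP^{1/3})$ time. The value of $P$ need not be known in advance.
\end{theorem}
\begin{proof}
We apply Lemma~\ref{lem:repr} to the tree and Lemma~\ref{lem:witness} to every package. A witness $(a,b)$ for a sum $c$ gives a path from $u_a$ to $v_b$ that spells $X(t,w,c)$. Together with the explicit paths, we obtain a list of palindromic paths that contains every palindrome of $\T$. By Lemma~\ref{lem:bundle}, the list has $\Oh(nP^{1/3}\log^2n)$ entries and is computed in $\Ot(nP^{1/3})$ time. We sort it by label using Lemma~\ref{lem:paths} and remove duplicates.
\end{proof}

\section{Counting Approximately in Near-Linear Time}\label{sec:approx}

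To estimate $P$, we avoid computing the sumsets. We use the estimator of Bar-Yossef et al.~\cite{BJKST}, which needs only the few smallest hash values of a set. An affine hash function lets us find these values directly from the summands. Amossen, Campagna and Pagh~\cite{ACP} used a similar idea to estimate the number of non-zero entries in a Boolean matrix product. One additional difficulty here is that a palindrome may be generated at several levels.

We take the output of Lemma~\ref{lem:repr} and keep one explicit path for each label. We treat this path as a degenerate package of level $0$, with a shape of its own and $A=B=\{0\}$. By sorting, we number the distinct shapes of all packages with $1,2,\ldots$. For a package whose shape has number $g$, and for $c\in A+B$, we call $g(n+1)+c$ a \emph{code} of the corresponding palindrome. Let $S$ be the set of all codes.

By Lemma~\ref{lem:unique}, a palindrome has at most one code of each level, and at most $L=1+\lceil\log_3n\rceil$ codes in total. We call its code of the lowest level \emph{principal}. There are exactly $P$ principal codes, and $|S|\le LP$.

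Let $q=n^{\Oh(1)}$ be a prime larger than $10$ and than all codes. Let $h(x)=(\alpha x+\beta)\bmod q$ for independent, uniformly random $\alpha,\beta\in[0\dd q-1]$. The values of $h$ on $S$ are uniform and pairwise independent, and they are distinct if $\alpha\ne0$.

\begin{lemma}\label{lem:enum}
If $\alpha\neq0$, then the codes can be listed in increasing order of $h$, and each can be tested for being principal, in $\Ot(n)$ time per code.
\end{lemma}
\begin{proof}
For each package, we sort the values $\alpha b\bmod q$ for $b\in B$. For a fixed $a\in A$, the hashes of the codes $g(n+1)+a+b$ are obtained by adding one constant to these values modulo $q$. The smallest such hash above a given threshold can thus be found by binary search. Taking the minimum over all packages and all $a$ gives the next code in $\Ot(n)$ time, together with a path that spells its palindrome $X$.

To test this code, we inspect every package of a lower level. A degenerate package needs one comparison of paths. A package with shape $(t,w)$ can generate $X$ only with the sum $c=|X|-2|w|$. We search for a pair with $a+b=c$ in $\Ot(|A|+|B|)$ time and, if we find one, compare $\val(u_a,v_b)$ with $X$. The total size of the packages is $\Ot(n)$.
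\end{proof}

\begin{theorem}\label{thm:approx}
For any $\epsilon\in(0,\frac12]$, one can compute in $\Ot(n/\epsilon^2)$ time a number that lies between $(1-\epsilon)P$ and $(1+\epsilon)P$ with probability at least $\frac23$.
\end{theorem}
\begin{proof}
We find $q$ by testing $\Oh(\log n)$ random candidates for primality; this fails with probability at most $0.1$. Let $k=\lceil400/\epsilon^2\rceil$. We list codes using Lemma~\ref{lem:enum} until the $k$th principal code appears, and return $kq/v$, where $v$ is its hash. If the codes run out first, we return the number of principal codes seen. We give up if $\alpha=0$ or if more than $30kL$ codes are listed. The running time is as claimed.

If $P<k$ and $\alpha\ne0$, then $|S|<kL$ and the answer is exact. Assume that $P\ge k$. For $0\le\tau\le q$, let $Y(\tau)$ be the number of principal codes with hash below $\tau$. Its expectation lies between $P\tau/q$ and $P\tau/q+1$. By pairwise independence, its variance is at most its expectation. Put
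\[\tau_1=\frac{kq}{(1+\epsilon)P},\qquad\tau_2=\frac{kq}{(1-\epsilon)P}.\]
The algorithm finishes with $\tau_1\le v<\tau_2$, and hence succeeds, unless one of the following happens.
\begin{itemize}
\item $\alpha=0$. This has probability less than $0.1$.
\item $Y(\tau_1)\ge k$. The expectation is at most $k/(1+\epsilon)+1\le k-\epsilon k/2$, so Chebyshev's inequality bounds the probability by $4/(\epsilon^2k)\le0.01$.
\item $\tau_2<q$ and $Y(\tau_2)<k$. The expectation lies between $k+\epsilon k$ and $3k$, so the probability is at most $3/(\epsilon^2k)\le0.01$.
\item More than $30kL$ codes have hash below $\tau_2$. The expected number of such codes is at most $|S|\tau_2/q+1\le3kL$, so Markov's inequality bounds the probability by $0.1$.
\end{itemize}
The total probability of failure is at most $0.32$.
\end{proof}

\section{Conditional Lower Bounds}\label{sec:lower}

We use comb-shaped trees, as do Brlek et al.~\cite{BLP}. A pair of matrix indices is encoded as a single distance, as in the known reduction from BMM to text-to-pattern Hamming distances; see~\cite{GU}.

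\subsection{Combs}

Fix an integer $V\ge2$. A \emph{comb} contains a path on nodes $0,\ldots,2V^2$ whose edges are labelled $\mathtt0$. For each $a\in[1\dd V]$, the \emph{left tooth} $a$ is attached at node $V-a$. For each $b\in[1\dd V]$, the \emph{right tooth} $b$ is attached at node $V^2+Vb$. Every tooth is a path with label $\mathtt1\mathtt0^V$, read from the point of attachment. For each $k\in[1\dd V]$, a tooth may carry \emph{flag} $k$: a leaf joined by an edge labelled $\mathtt2$ to the node reached after reading $\mathtt1\mathtt0^k$. Combs differ only in their flags, and each has $\Theta(V^2)$ edges.

The attachment points of left tooth $a$ and right tooth $b$ are at distance $c(a,b)=V^2+V(b-1)+a$. This number determines $(a,b)$ and exceeds the distance between any two teeth on the same side. The \emph{targets} are the palindromes
\[X_{k,a,b}=\mathtt2\,\mathtt0^k\,\mathtt1\,\mathtt0^{c(a,b)}\,\mathtt1\,\mathtt0^k\,\mathtt2\qquad\text{for }k,a,b\in[1\dd V].\]
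A comb contains $X_{k,a,b}$ if and only if left tooth $a$ and right tooth $b$ both carry flag $k$.

A \emph{chain} is a sequence of at least two combs in which node $2V^2$ of each comb is joined to node $0$ of the next one by a two-edge \emph{connector} with label $\mathtt{34}$.

\begin{lemma}\label{lem:chain}
The palindromes of a chain are $\mathtt3$, $\mathtt4$, and the palindromes of its combs. There are $\Oh(V^3)$ of them, regardless of the number of combs.
\end{lemma}
\begin{proof}
A path that traverses a whole connector contains exactly one of $\mathtt{34}$ and $\mathtt{43}$ as a factor, so its label is not a palindrome. On any other path, each of the letters $\mathtt3$ and $\mathtt4$ occurs at most once, and only at an end. If such a path is palindromic and contains one of these letters, it is a single edge.

A path label within a comb is a factor of $\mathtt2\mathtt0^j\mathtt2$ or of $\mathtt2\mathtt0^k\mathtt1\mathtt0^c\mathtt1\mathtt0^{k'}\mathtt2$, where $j,k,k'\le V$ and $c\le2V^2$. A palindromic factor with two letters $\mathtt1$ is determined by $c$, by its first letter, and by the number of letters before the first $\mathtt1$. This gives $\Oh(V^3)$ possibilities. The other palindromic factors have the forms $\mathtt2$, $\mathtt0^j$, $\mathtt2\mathtt0^j\mathtt2$ and $\mathtt0^j\mathtt1\mathtt0^j$, and there are $\Oh(V^2)$ of them.
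\end{proof}

A single chain can encode $V$ independent matrix products.

\begin{lemma}\label{lem:encode}
Let $F_1,\ldots,F_V$ be $V\times s$ Boolean matrices and let $G_1,\ldots,G_V$ be $s\times V$ Boolean matrices. In $\Oh(sV^2)$ time one can construct $s$ combs such that $X_{k,a,b}$ occurs in at least one of them if and only if $(F_kG_k)[a,b]=1$.
\end{lemma}
\begin{proof}
In the $i$th comb, left tooth $a$ carries flag $k$ exactly when $F_k[a,i]=1$, and right tooth $b$ carries flag $k$ exactly when $G_k[i,b]=1$.
\end{proof}

\subsection{Reductions}

\begin{theorem}\label{thm:lower}
Let $\gamma\in(0,\frac32)$ and $\epsilon>0$ be constants. Consider trees over a five-letter alphabet with $n$ edges and $\Oh(n^\gamma)$ distinct palindromes. There is a constant $\delta>0$ such that:
\begin{enumerate}
\item If \Rep{} on these trees takes $\Oh(n^{1+\gamma/3-\epsilon})$ time, then two $N\times N$ Boolean matrices can be multiplied in $\Oh(N^{3-\delta})$ time.
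\item If $\gamma\le1$ and \Cnt{} on these trees takes $\Oh(n^{1+\gamma/3-\epsilon})$ time, then a triangle in an $N$-vertex graph can be detected in $\Oh(N^{3-\delta})$ time.
\end{enumerate}
Both reductions are combinatorial.
\end{theorem}
\begin{proof}
Let $V=\lceil N^{\gamma/3}\rceil$ and $s=\lceil N^{1-2\gamma/3}\rceil$, so that $sV^2=\Theta(N)$. After padding with zeros, a product of two $N\times N$ matrices splits into $\Oh(N^3/(sV^2))=\Oh(N^2)$ products of a $V\times s$ block by an $s\times V$ block. We arrange them in $\Oh(N^2/V)$ batches of $V$ products $F_kG_k$ each.

\subparagraph{Reporting.}
For each batch, we join the combs of Lemma~\ref{lem:encode} into a chain. It has $n=\Theta(N)$ edges and, by Lemma~\ref{lem:chain}, $\Oh(V^3)=\Oh(n^\gamma)$ palindromes. A reported path spells $X_{k,a,b}$ exactly when it joins flag $k$ of left tooth $a$ to flag $k$ of right tooth $b$. All products of the batch can thus be read from the output, and merged into the result, in $\Oh(V^3)$ time. The total time is
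\[\Oh\!\left(\frac{N^2}{V}\left(N^{1+\gamma/3-\epsilon}+N+V^3\right)\right)=\Oh\!\left(N^{3-\epsilon}+N^{3-\gamma/3}+N^{2+2\gamma/3}\right).\]
All three exponents are smaller than $3$.

\subparagraph{Counting.}
Let $M$ be the adjacency matrix of the graph, and split the product $M\cdot M$ as above. For a block product $F_kG_k$, let $H_k$ be the $V\times V$ block of $M$ in the rows of $F_k$ and the columns of $G_k$. The graph has a triangle if and only if, in some batch, some $F_kG_k$ has a $1$ in a position where $H_k$ has a $1$.

For each batch, we construct three lists of combs. The list $\cC_1$ is given by Lemma~\ref{lem:encode} for the products $F_kG_k$. The list $\cC_2$ consists of the $V$ combs given by that lemma for the products $H_kI$, where $I$ is the identity matrix. The list $\cC_0$ consists of $s$ copies of each of two combs: one with all flags on the left teeth and none on the right teeth, and one with the sides exchanged. Let $E_1$ and $E_2$ be the sets of targets in $\cC_1$ and $\cC_2$. We have to decide whether $E_1\cap E_2$ is empty.

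The combs of $\cC_0$ contain no target. However, they contain every other palindrome that occurs in any comb. Indeed, a palindromic path that uses flags on both sides spells a target, and a path that uses flags on at most one side is also present in a comb of $\cC_0$.

Let $P_0$, $P_{01}$, $P_{02}$ and $P_{012}$ be the numbers of palindromes in the chains formed from the lists named in the subscripts. By Lemma~\ref{lem:chain},
\[P_{01}=P_0+|E_1|,\qquad P_{02}=P_0+|E_2|,\qquad P_{012}=P_0+|E_1\cup E_2|.\]
Therefore $|E_1\cap E_2|=P_{01}+P_{02}-P_{012}-P_0$. Since $\gamma\le1$, we have $V\le s$, so each of the four chains has $\Theta(N)$ edges and $\Oh(N^\gamma)$ palindromes. The total time is bounded as before.
\end{proof}

\begin{remark}
Vassilevska Williams and Williams~\cite{VW} showed that a combinatorial algorithm for triangle detection with exponent below $3$ yields such an algorithm for BMM. Hence Theorem~\ref{thm:lower} gives both lower bounds of Table~\ref{tab}. In particular, under the BMM conjecture, exact combinatorial counting needs $n^{4/3-o(1)}$ time even on trees with $\Oh(n)$ palindromes, which matches Theorem~\ref{thm:exact}. For counting with $\gamma>1$, we do not have a matching lower bound.
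\end{remark}

\end{document}
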